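\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

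\title[Correlated Gaussian Anderson Hamiltonians: a short proof]{Top eigenvalues of Anderson Hamiltonians with correlated Gaussian potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cannizzaro, Labb\'e and van Zuijlen determined the large volume behaviour of the highest eigenvalues and eigenfunctions of the lattice Anderson Hamiltonian for a class of Gaussian potentials with long-range correlations. We give a short, self-contained proof of their theorems under the same hypotheses. We test the operator against the translates of one deterministic function. The resulting Rayleigh quotients form a Gaussian field, and a single matrix lemma shows that the maxima of this field give the top eigenvalues and locate the eigenfunctions. The proof needs neither a decomposition into mesoscopic boxes nor decay estimates for random eigenfunctions.
\end{abstract}

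\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $Q_L=[-L/2,L/2]^d\cap\Z^d$ and
\[
\Delta f(x)=\sum_{y\sim x}\big(f(y)-f(x)\big)\,,\qquad x\in\Z^d\,.
\]
This article deals with the highest eigenvalues of $\Delta+\xi$ on $Q_L$, and with their eigenfunctions, when $\xi$ is random and $L\to\infty$. The operator goes back to Anderson~\cite{An58}. Its highest eigenvalues govern the long-time behaviour of the parabolic Anderson model, see~\cite{Ko16}.

For i.i.d.\ potentials, the answer depends on the upper tail of $\xi(0)$. Astrauskas~\cite{As08,As13} treated tails for which each top eigenfunction concentrates on one site, and showed that the order of these sites may differ from the order of the peaks of $\xi$. Biskup and K\"onig~\cite{BK16} treated doubly exponential tails.

For correlated Gaussian potentials, early results appear in~\cite{As03}. Cannizzaro, Labb\'e and van Zuijlen~\cite{CLZ25} then obtained the Poisson limit of the top eigenvalues, the profile of the eigenfunctions, and the rank of the peaks that carry them. All four theorems stated below are theirs. Our contribution is a simpler proof, which uses no result of~\cite{CLZ25}.

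\subsection{The potential}

We keep the setting of~\cite{CLZ25}. For positive sequences, $s_L\ll t_L$ means $s_L/t_L\to0$.

\begin{definition}\label{d:GF}
For each $L$, the potential $\xi_L$ is a stationary centred Gaussian field on $\Z^d$ whose covariance function satisfies $v_L\ge0$ and $v_L(0)=1$. Define $d_L\ge1$ by $\max_{|x|=1}v_L(x)=1-1/d_L$. We require the following.
\begin{enumerate}[label=(\Roman*)]
\item\label{i:LR} $\cT_L:=\sup\{v_L(x)\ln|x|:|x|\ge\exp(\sqrt{\ln L})\}$ tends to $0$.
\item\label{i:SR} There are $\fc,\fc'>0$ such that $\fc/d_L\le1-v_L(x)\le e^{\fc'|x|}/d_L$ for all $L$ and $x\ne0$.
\end{enumerate}
\end{definition}

Define $a_L$ by $\P(\xi_L(0)>a_L)=L^{-d}$, so that $a_L\sim\sqrt{2d\ln L}$.

\begin{assumption}\label{a:1}
$d_L\ll a_L$.
\end{assumption}

Let $B=[-\frac12,\frac12]^d$, and let $\cP$ be a Poisson point process on $B\times\R$ with intensity $\dd x\otimes e^{-u}\dd u$. Convergence to $\cP$ always means convergence in law for the vague topology on $B\times(-\infty,\infty]$.\footnote{The spatial domain is written $[-1,1]^d$ in~\cite{CLZ25}. Since $Q_L/L\subset B$, the Lebesgue measure there has to be read as restricted to $B$.} Let $y_{1,L},y_{2,L},\dots$ be the sites of $Q_L$, listed by decreasing value of $\xi_L$.

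\begin{theorem}[{\cite[Theorem 1.3]{CLZ25}}]\label{t:Pot}
If Assumption~\ref{a:1} holds, then the point process $\big(y_{k,L}/L,\,a_L(\xi_L(y_{k,L})-a_L)\big)_k$ converges to $\cP$.
\end{theorem}

\subsection{Main results}

Let $\cH_L=\Delta+\xi_L$ on $Q_L$, with Dirichlet boundary conditions. Write $\lambda_{1,L}\ge\lambda_{2,L}\ge\dots$ for its eigenvalues and $\varphi_{k,L}$ for corresponding orthonormal eigenfunctions. Let $x_{k,L}$ be a maximiser of $|\varphi_{k,L}|$, and fix the sign by $\varphi_{k,L}(x_{k,L})>0$.

The statements involve a deterministic eigenproblem. Choose $r_L$ with
\begin{equation}\label{e:r}
\ln a_L\le\ln r_L\ll\sqrt{a_L}\,,
\end{equation}
and put $S_L=a_L(1-v_L)$. Let $\bar\lambda_L$ be the largest Dirichlet eigenvalue of $\Delta-S_L$ on $Q_{r_L}$. Let $\bphi_L$ be its positive normalised eigenfunction, extended by $0$ to $\Z^d$. Finally, set
\begin{equation}\label{e:tau}
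\Phi_L=\sum_x\bphi_L(x)^2\big(\xi_L(x)-v_L(x)\xi_L(0)\big)\,,\qquad\tau_L^2=\var\Phi_L\,.
\end{equation}

\begin{assumption}\label{a:2}
$\tau_L\ll(a_Ld_L)^{-1/2}$.
\end{assumption}

\begin{theorem}[Eigenvalues, {\cite[Theorem 1.6]{CLZ25}}]\label{t:Eig}
If Assumptions~\ref{a:1} and~\ref{a:2} hold, then the point process
\[
\Big(\frac{x_{k,L}}L,\;a_L\big(\lambda_{k,L}-a_L\sqrt{1+\tau_L^2}-\bar\lambda_L\big)\Big)_{1\le k\le\#Q_L}
\]
converges to $\cP$.
\end{theorem}

\begin{theorem}[Eigenfunctions, {\cite[Theorem 1.7]{CLZ25}}]\label{t:Loc}
If Assumptions~\ref{a:1} and~\ref{a:2} hold, then for each fixed $k$,
\[
\frac{a_L}{d_L}\,\big\|\varphi_{k,L}-\bphi_L(\cdot-x_{k,L})\big\|_{\ell^2(Q_L)}\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

Define the rank $\ell_L(k)$ by $x_{k,L}=y_{\ell_L(k),L}$. To describe its limit, let $u_1>u_2>\dots$ be the points of a Poisson process of intensity $e^{-u}\dd u$. Given $b\ge0$, let $(w_i)$ be i.i.d.\ $\mathcal N(0,b)$ variables independent of $(u_i)$. Let $\ell_{\infty,b}(k)$ be the index $i$ at which $u_i+w_i$ takes its $k$-th largest value. In particular $\ell_{\infty,0}(k)=k$.

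\begin{theorem}[Ranks of the peaks, {\cite[Theorem 1.10]{CLZ25}}]\label{t:Rank}
Suppose that Assumptions~\ref{a:1} and~\ref{a:2} hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $a_L\tau_L\to0$, then $\P(\ell_L(k)=k)\to1$ for each $k$.
\item If $a_L^2\tau_L^2\to b\in(0,\infty)$, then $(\ell_L(k))_{k\ge1}$ converges in law to $(\ell_{\infty,b}(k))_{k\ge1}$.
\item If $a_L\tau_L\to\infty$, then $\ell_L(k)\to\infty$ in probability for each $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption~\ref{a:2} says that $d_L^2\tau_L^2\ll d_L/a_L$. Our proofs of Theorems~\ref{t:Eig} and~\ref{t:Rank} only need the weaker condition $d_L\tau_L\to0$. By~\eqref{e:mtau} below, this condition holds whenever $d_L\ll a_L^{4/5}$. For the rough potentials of~\cite[Section 1.2]{CLZ25}, Assumption~\ref{a:2} amounts to $d_L\ll a_L^{3/4}$.
\end{remark}

\subsection{Strategy of proof and structure of the article}

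The proof in~\cite{CLZ25} cuts $Q_L$ into mesoscopic boxes. In each box it finds the tail of the principal eigenvalue, using exponential decay of the eigenfunction and a Hessian estimate for the quadratic form. It then decorrelates the boxes, and finally compares the operator on their union with $\cH_L$. We work on $Q_L$ throughout, in three steps.

In Section~\ref{s:local} we consider the trial functions $\psi_y=\bphi_L(\cdot-y)$. Their Rayleigh quotients are affine in $\xi_L$, so they form a Gaussian field. One exponential moment bounds the residuals of all the $\psi_y$ at once, in terms of their Rayleigh quotients. In Section~\ref{s:max} we show that the joint extremes of this field and of $\xi_L$ behave like those of independent pairs.

In Section~\ref{s:eig} we keep the sites whose Rayleigh quotient is within a small multiple of $a_L/d_L$ of the top. This low threshold is the main point. The selected sites may be very numerous, but they are still far apart, so their trial functions and residuals are exactly orthogonal. On the orthogonal complement of the trial functions, $\cH_L$ lies below its top eigenvalue by an amount of order $a_L/d_L$. With such a large gap, elementary linear algebra gives both the eigenvalues and the eigenfunctions to the required accuracy.

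Several ingredients are borrowed. The trial function, and the idea that its Rayleigh quotient approximates the eigenvalue, come from~\cite{CLZ25}. Isolating high peaks is standard in this subject~\cite{As08,BK16}. Section~\ref{s:max} follows Berman's comparison method~\cite{Be64}, \cite[Chapter 4]{LLR83}, which~\cite{CLZ25} applies between boxes. The three regimes of Theorem~\ref{t:Rank} appear there as the regimes found by H\"usler and Reiss~\cite{HR89} for Gaussian pairs; see~\cite{HW13} for dependent arrays. Lemma~\ref{l:matrix} is a weighted variant of the quadratic residual bounds of Temple and Kato~\cite{Ka49} and Mathias~\cite{Ma98}, with an eigenvector bound in the spirit of~\cite{DK70}.

\subsection{Notation and standard facts}

From now on Assumption~\ref{a:1} is in force and $L$ is large. We mostly drop the index $L$, but keep it in $d_L$. Put
\[
\eps=d_L/a\,,\qquad\text{so that}\quad 1/a\le\eps\to0\,.
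\]
Constants $C$ do not depend on $L$ and may change from line to line. We write $\|\cdot\|$ for the $\ell^2$ norm, $|x|_1$ for the $\ell^1$ norm of a site, and $N$ for a standard Gaussian variable. ``With high probability'' means with probability tending to $1$.

Since $L^{-d}\sim e^{-a^2/2}/(a\sqrt{2\pi})$, the density of $a(N-a)$ is
\begin{equation}\label{e:dens}
(1+o(1))\,L^{-d}\,e^{-u-u^2/(2a^2)}\,,
\end{equation}
where the $o(1)$ does not depend on $u$. Hence
\begin{equation}\label{e:G1}
\P(N\ge a+t)\le2L^{-d}e^{-at}\qquad\text{for all }t\in\R\,.
\end{equation}
The following two-point bounds are derived from~\eqref{e:G1} in Appendix~\ref{s:app}.

\begin{lemma}\label{l:pair}
Let $N_1,N_2$ be jointly Gaussian standard variables with correlation $\kappa\in[0,1]$, and let $0\le s\le a/2$. Then
\begin{align}
\P(N_1\wedge N_2\ge a-s)&\le2L^{-d}e^{as-a^2(1-\kappa)/8}\,,\label{e:G2}\\
\P(N_1\wedge N_2\ge a-s)&\le CL^{-2d}e^{2as+a^2\kappa}\qquad\text{if }\kappa\le1/2\,.\label{e:G3}
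\end{align}
\end{lemma}

We use the Gaussian interpolation formula~\cite[Section 7.2]{Ve18}. Let $Z,Z'$ be independent centred Gaussian vectors with covariance matrices $\Sigma,\Sigma'$, possibly singular, and let $Z^t=\sqrt t\,Z+\sqrt{1-t}\,Z'$. If $F$ is $C^2$ with bounded derivatives of order at most two, then
\begin{equation}\label{e:interp}
\E F(Z)-\E F(Z')=\frac12\int_0^1\sum_{i,j}(\Sigma_{ij}-\Sigma'_{ij})\,\E\,\partial_i\partial_jF(Z^t)\,\dd t\,.
\end{equation}

We also use two facts on point measures~\cite[Propositions 3.13 and 3.19]{Re87}. First, point processes converge in law if and only if their Laplace functionals converge at every continuous $f\ge0$ with compact support. Second, if point measures converge vaguely, then so do their finitely many points in any compact set whose boundary carries no point of the limit. The heights of the points of $\cP$ are distinct and decrease to $-\infty$. Convergence to $\cP$ is therefore equivalent to convergence in law of the $k$ highest points, for every $k$.

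\section{Local behaviour of the trial functions}\label{s:local}

This section describes the Rayleigh quotient and the residual of $\psi_y=\bphi(\cdot-y)$. Here $\Delta+\xi$ acts on finitely supported functions on $\Z^d$.

\subsection{The deterministic profile}

Put
\[
m=\sum_x\bphi(x)^2(1-v(x))>0\,,\qquad\omega=(\Delta-S-\bar\lambda)\bphi\,.
\]
The function $\omega$ vanishes except on the outer boundary of $Q_r$.

\begin{lemma}\label{l:profile}
We have $\bar\lambda\ge-2d$ and
\begin{equation}\label{e:mtau}
1-\bphi(0)^2\le C\eps^2\,,\qquad m\le\frac{Cd_L}{a^2}\,,\qquad d_L\tau^2\le C\eps^4\,,\qquad\|\omega\|^2\le\frac C{a^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Testing with the indicator of the origin gives $\bar\lambda\ge-2d$. For $x\in Q_r\setminus\{0\}$, the eigenvalue equation and~\ref{i:SR} then give
\[
\sum_{x'\sim x}\bphi(x')=\big(\bar\lambda+2d+S(x)\big)\bphi(x)\ge\frac\fc\eps\,\bphi(x)\,.
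\]
So $\max_{|x|_1\ge n}\bphi(x)\le(2d\eps/\fc)\max_{|x|_1\ge n-1}\bphi(x)$ for $n\ge1$, and therefore $\bphi(x)\le(2d\eps/\fc)^{|x|_1}$. Summing over $x\ne0$ proves the first bound. With the upper bound in~\ref{i:SR}, it also gives $m\le C\eps^2/d_L$, which is the second.

The variable $\xi(x)-v(x)\xi(0)$ vanishes for $x=0$ and has variance $1-v(x)^2\le2(1-v(x))$. By Cauchy--Schwarz, $\tau^2\le2m(1-\bphi(0)^2)$, which gives the third bound. Finally, $r\ge a$ and
\[
\|\omega\|^2\le C\sum_{|x|_1\ge\lfloor r/2\rfloor}\bphi(x)^2\le C2^{-r}\,.\qedhere
\]
\end{proof}

\subsection{The Rayleigh quotients}

Define the constants
\[
\sigma=\sqrt{(1-m)^2+\tau^2}\,,\qquad\rho=\frac{1-m}\sigma\,,\qquad\Lambda=\bar\lambda+a(m+\sigma)\,,
\]
and note that $\sigma\to1$ and $\rho\to1$. Define the stationary fields
\[
X_y=\frac1\sigma\sum_x\bphi(x)^2\xi(y+x)\,,\qquad U_y=a(X_y-a)\,,\qquad V_y=a(\xi(y)-a)\,.
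\]
By~\eqref{e:tau},
\begin{equation}\label{e:X0}
X_0=\rho\,\xi(0)+\Phi/\sigma\,,
\end{equation}
and $\Phi$ is uncorrelated with $\xi(0)$, hence independent of it. So $X_y$ is a standard Gaussian variable whose correlation with $\xi(y)$ is $\rho$, and
\begin{equation}\label{e:close}
1-\rho^2=\tau^2/\sigma^2\,,\qquad\var(X_y-\xi(y))=2(1-\rho)\le4\tau^2\,.
\end{equation}
Since $\langle\bphi,\Delta\bphi\rangle=\bar\lambda+am$, the Rayleigh quotient of $\psi_y$ is $\Lambda+\sigma(X_y-a)$. Equivalently,
\begin{equation}\label{e:R}
\frac a\sigma(\Delta+\xi-\Lambda)\psi_y=U_y\psi_y+R_y\qquad\text{with}\quad R_y\perp\psi_y\,.
\end{equation}
This defines the \emph{residual} $R_y$. Both $\psi_y$ and $R_y$ are supported in $y+Q_{r+2}$.

\begin{lemma}\label{l:Lambda}
We have $\Lambda\ge a-2d$ and $a\big(\Lambda-\bar\lambda-a\sqrt{1+\tau^2}\big)\to0$.
\end{lemma}

\begin{proof}
The first claim follows from $\sigma\ge1-m$ and $\bar\lambda\ge-2d$. For the second, write
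\[
m+\sigma-\sqrt{1+\tau^2}=\frac{\tau^2}{\sigma+1-m}-\frac{\tau^2}{\sqrt{1+\tau^2}+1}\,.
\]
The denominators exceed $1$ and differ by at most $2m$. The quantity in the statement is thus at most $2a^2m\tau^2\le Cd_L\tau^2$ in absolute value, and this tends to $0$ by~\eqref{e:mtau}.
\end{proof}

Let $\gamma(x)$ be the largest of the four covariances between one of $X_0,\xi(0)$ and one of $X_x,\xi(x)$. All four are non-negative. Put $L_*=2\exp(\sqrt{\ln L})$.

\begin{lemma}\label{l:cov}
We have $\gamma(x)\le1-\fc/(2d_L)$ for $x\ne0$, and $\gamma(x)\le2\cT_L/\ln(|x|/2)$ for $|x|\ge L_*$.
\end{lemma}

\begin{proof}
Let $x\ne0$, $N_1\in\{X_0,\xi(0)\}$ and $N_2\in\{X_x,\xi(x)\}$. By~\ref{i:SR}, \eqref{e:close} and $d_L\tau^2\to0$,
\[
\sqrt{2-2\cov(N_1,N_2)}=\|N_1-N_2\|_{L^2(\P)}\ge\sqrt{2\fc/d_L}-4\tau\ge\sqrt{\fc/d_L}\,.
\]
This is the first bound. Next, $\cov(N_1,N_2)$ is at most twice an average of values $v(x')$ with $|x'-x|\le\sqrt d\,r$. If $|x|\ge L_*$, then $|x'|\ge|x|/2$ by~\eqref{e:r}, and~\ref{i:LR} applies.
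\end{proof}

\subsection{The residuals}

The next lemma allows a larger residual at sites with a lower Rayleigh quotient. This is what makes a union bound over all of $Q_L$ possible.

\begin{lemma}\label{l:res}
Let $K\ge1$. With probability at least $1-Ce^{-K}$, every $y\in Q_L$ satisfies $U_y\le K$ and
\begin{equation}\label{e:res}
\|R_y\|^2\le Cd_L\big(K+a^2\tau^2+|U_y|+(X_y-a)^2\big)\,.
\end{equation}
Here $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
By stationarity and a union bound, it suffices to show that these inequalities fail at $y=0$ with probability at most $3L^{-d}e^{-K}$.

Put $D(x)=\xi(x)-\xi(0)+S(x)$. The vector $\frac\sigma aR_0$ is the component orthogonal to $\bphi$ of
\[
(\Delta+\xi-\xi(0)-\bar\lambda)\bphi=\omega+D\bphi\,.
\]
As $\omega$ and $\bphi$ have disjoint supports,
\begin{equation}\label{e:R0}
\|R_0\|^2\le2a^2\big(\|\omega\|^2+\|D\bphi\|^2\big)\,.
\end{equation}

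We have $D(0)=0$. For $x\ne0$, let $s_x^2=2(1-v(x))$ and $N_x=(\xi(x)-\xi(0))/s_x$. Then $N_x$ is standard Gaussian and $S(x)=-as_x\cov(N_x,\xi(0))$. Write $N_x=\cov(N_x,X_0)X_0+N_x'$. The family $(N'_x)$ is independent of $X_0$, each $N'_x$ has variance at most $1$, and
\[
D(x)/s_x=N'_x+\cov(N_x,X_0)\,(X_0-a)+a\cov\big(N_x,X_0-\xi(0)\big)\,.
\]
By~\eqref{e:close}, $|D(x)|\le s_x(|N'_x|+|X_0-a|+2a\tau)$. Since $\sum_x\bphi(x)^2s_x^2=2m$, we get
\begin{equation}\label{e:D}
\|D\bphi\|^2\le6m\big(Y+(X_0-a)^2+4a^2\tau^2\big)\,,\qquad Y:=\sum_{x\ne0}\frac{\bphi(x)^2s_x^2}{2m}\,(N'_x)^2\,.
\end{equation}

Now $Y$ is a convex combination of the $(N_x')^2$, so $\E e^{Y/4}\le\E e^{N^2/4}=\sqrt2$ by Jensen's inequality. It is also independent of $X_0$. Applying~\eqref{e:G1} conditionally on $Y$ gives
\[
\P(U_0+Y/4\ge K)\le2L^{-d}e^{-K}\,\E e^{Y/4}\le3L^{-d}e^{-K}\,.
\]
Outside this event, $U_0\le K$ and $Y\le4(K+|U_0|)$. Then~\eqref{e:res} follows from \eqref{e:R0}, \eqref{e:D} and~\eqref{e:mtau}.
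\end{proof}

\section{Statistics of the maxima}\label{s:max}

We now determine the joint extremes of $U$ and $V$. The proof rests on one decorrelation estimate, which is established at the end of the section.

\begin{proposition}\label{p:max}
The following statements hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{i:P1} Each of the point processes $(y/L,U_y)_{y\in Q_L}$ and $(y/L,V_y)_{y\in Q_L}$ converges to $\cP$.
\item\label{i:P2} If $a^2\tau^2\to b\in[0,\infty)$, then $(U_y,V_y)_{y\in Q_L}$ converges in law to $(u_i+w_i-b/2,\,u_i)_{i\ge1}$, for the vague topology on $[-\infty,\infty]^2\setminus\{(-\infty,-\infty)\}$.
\item\label{i:P3} If $a\tau\to\infty$ and $M>0$ is fixed, then with high probability no $y\in Q_L$ satisfies $U_y\wedge V_y\ge-M$.
\end{enumerate}
\end{proposition}

Theorem~\ref{t:Pot} is the statement about $V$ in~\ref{i:P1}.

\begin{lemma}\label{l:decor}
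Let $M>0$, and let $f\colon B\times\R^2\to[0,\infty)$ be $C^2$ with bounded derivatives of order at most two. Assume that $f(x,u,u')=0$ when $u\vee u'<-M$. Then
\[
\E\exp\Big(-\sum_{y\in Q_L}f(y/L,U_y,V_y)\Big)=\exp\Big(-\sum_{y\in Q_L}q_y\Big)+o(1)\,,
\]
where $q_y=\E\big[1-e^{-f(y/L,U_0,V_0)}\big]$.
\end{lemma}

\subsection{Proof of Proposition~\ref{p:max}}

By~\eqref{e:G1}, the expected number of $y\in Q_L$ with $U_y\vee V_y\ge-M$ is at most $Ce^M$. By uniform approximation, it is therefore enough to compute the Laplace functionals at test functions that are smooth in $(x,\arctan u,\arctan u')$. Lemma~\ref{l:decor} applies to these, so we only need the limit of $\sum_yq_y$.

For~\ref{i:P1}, $f$ depends on $x$ and on just one of $u,u'$. Both $U_0$ and $V_0$ have density~\eqref{e:dens}. Hence $\sum_yq_y\to\int_B\int_\R(1-e^{-f(x,u)})e^{-u}\,\dd u\,\dd x$, as required.

For~\ref{i:P2}, $f$ does not depend on $x$. By~\eqref{e:X0}, we may write
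\[
U_0=\rho V_0+\frac{a\tau}\sigma N-a^2(1-\rho)
\]
with $N$ independent of $V_0$. By~\eqref{e:close}, $a^2(1-\rho)\to b/2$. If $U_0\vee V_0\ge-M$, then $V_0\ge-2M-C|N|$, and $\E\int_{-2M-C|N|}^\infty e^{-u}\dd u$ is finite. So~\eqref{e:dens} and dominated convergence give
\[
\sum_yq_y\longrightarrow\int_\R\E\big[1-e^{-f(u+\sqrt bN-b/2,\,u)}\big]e^{-u}\,\dd u\,.
\]
This is the exponent in the Laplace functional of the claimed limit.

For~\ref{i:P3}, \eqref{e:G2} bounds the expected number of such $y$ by $Ce^{M-a^2(1-\rho)/8}$. This tends to $0$ because $1-\rho\ge\tau^2/(2\sigma^2)$.\qed

\subsection{The decorrelation estimate}

\begin{proof}[Proof of Lemma~\ref{l:decor}]
Let $Z=(X_y,\xi(y))_{y\in Q_L}$. Let $Z'$ consist of independent copies of the pair $(X_0,\xi(0))$, one for each $y$. Write the left-hand side of the claim as $\E F(Z)$. Since $q_y\le4e^ML^{-d}$,
\[
\E F(Z')=\prod_y(1-q_y)=\exp\Big(-\sum_yq_y\Big)+o(1)\,.
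\]

We compare $\E F(Z)$ with $\E F(Z')$ by~\eqref{e:interp}. Only pairs of coordinates at distinct sites $y\ne z$ contribute. For such a pair, $|\Sigma_{ij}-\Sigma'_{ij}|\le\gamma(y-z)$ and $|\partial_i\partial_jF|\le Ca^2$. Moreover, $\partial_i\partial_jF$ vanishes unless both $y$ and $z$ carry a coordinate that is at least $a-M/a$. The coordinates of $Z^t$ are standard Gaussian, and the correlation between one at $y$ and one at $z$ lies in $[0,\gamma(y-z)]$. Using~\eqref{e:G2} at distances below $L_*$ and~\eqref{e:G3} at larger distances, together with Lemma~\ref{l:cov}, we obtain
\[
|\E F(Z)-\E F(Z')|\le Ca^2L_*^d\,e^{-\fc a^2/(16d_L)}+CL^{-d}\sum_{L_*\le|x|\le\sqrt d\,L}a^2\gamma(x)\,e^{a^2\gamma(x)}\,.
\]
The first term tends to $0$, because $\ln L_*\le Ca$ and $a^2/d_L=a/\eps\gg a$. For $L_*\le|x|\le\sqrt L$, Lemma~\ref{l:cov} gives $a^2\gamma(x)\le Ca$, so these sites contribute at most $L^{-d/2}e^{Ca}\to0$. For $|x|>\sqrt L$ it gives $a^2\gamma(x)\le C\cT_L$, so the remaining sites contribute at most $C\cT_L\to0$.
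\end{proof}

\section{The eigenproblem}\label{s:eig}

Let $z_1,z_2,\dots$ be the sites of $Q_L$, listed by decreasing value of $U$. By Lemma~\ref{l:cov}, there are almost surely no ties among the values of $U$, nor among those of $V$. The three main theorems will follow from Proposition~\ref{p:max} and the next result.

\begin{theorem}\label{t:approx}
Suppose that $d_L\tau\to0$, and put $\eta=\eps^{3/2}+d_L^2\tau^2$. For each fixed $k$, we have $x_k=z_k$ with high probability, and the random variables
\[
\frac1\eta\Big(\Big|\frac a\sigma(\lambda_k-\Lambda)-U_{z_k}\Big|+\|\varphi_k-\psi_{z_k}\|\Big)
\]
are tight as $L\to\infty$.
\end{theorem}

\subsection{A matrix lemma}

\begin{lemma}\label{l:matrix}
For each $M\ge1$ there are $\beta_0,C>0$, depending only on $M$, with the following property. Let $A$ be a real symmetric matrix with eigenvalues $\alpha_1\ge\alpha_2\ge\dots$, and let $0<\beta\le\beta_0$ and $G\ge1/\beta$. Suppose that
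\[
A\psi_i=t_i\psi_i+R_i\quad(1\le i\le n)\,,\qquad t_1\ge\dots\ge t_n\,,
\]
where the $\psi_i$ are unit vectors and the $2n$ vectors $\psi_i,R_i$ are pairwise orthogonal. Suppose also that
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{i:M1} $\|R_i\|^2\le\beta G(1+|t_i|)$ for all $i$;
\item\label{i:M2} $\langle h,Ah\rangle\le-G\|h\|^2$ whenever $h$ is orthogonal to all the $\psi_i$;
\item\label{i:M3} the index $k\le n$ satisfies $|t_k|\le M$ and $|t_i-t_k|\ge1/M$ for all $i\ne k$.
\end{enumerate}
Then $0\le\alpha_k-t_k\le C\beta$, and every unit eigenvector $\varphi$ for $\alpha_k$ satisfies $\min_\pm\|\varphi\pm\psi_k\|\le C\beta$.
\end{lemma}

\begin{proof}
We take $\beta_0\le1/(8M^2)$, so that $G\ge2M$. Write a vector as $f=\sum_ic_i\psi_i+h$ with $h$ orthogonal to all the $\psi_i$, and put $R=\sum_ic_iR_i$. By orthogonality and~\ref{i:M1},
\begin{equation}\label{e:Rnorm}
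\|R\|^2\le\beta G\sum_i(1+|t_i|)c_i^2\,.
\end{equation}

\emph{Eigenvalues.} Using $2\langle R,h\rangle\le\frac2G\|R\|^2+\frac G2\|h\|^2$ and~\ref{i:M2}, we find
\[
\langle f,Af\rangle=\sum_it_ic_i^2+2\langle R,h\rangle+\langle h,Ah\rangle\le\sum_i\big(t_i+2\beta(1+|t_i|)\big)c_i^2-\frac G2\|h\|^2\,.
\]
The map $t\mapsto t+2\beta(1+|t|)$ is increasing, and $-G/2\le t_k$. Apply the min-max principle to the span of $\psi_1,\dots,\psi_k$ and to the orthogonal complement of $\psi_1,\dots,\psi_{k-1}$. This gives
\[
t_k\le\alpha_k\le t_k+2\beta(1+M)\,.
\]
In particular $\alpha_k-t_k\le1/(2M)$. By~\ref{i:M3}, it follows that
\begin{equation}\label{e:sep}
1+|t_i|\le C|\alpha_k-t_i|\qquad\text{for }i\ne k\,.
\end{equation}

\emph{Eigenvectors.} Take $f=\varphi$ and put $T=\sum_{i\ne k}(1+|t_i|)c_i^2$. Pairing $A\varphi=\alpha_k\varphi$ with $\psi_i$ and with $h$ gives
\[
(\alpha_k-t_i)c_i=\langle R_i,h\rangle\,,\qquad(G+\alpha_k)\|h\|^2\le\langle R,h\rangle\,.
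\]
The first relation, \eqref{e:sep}, \ref{i:M1} and Bessel's inequality yield
\[
T\le C\sum_i\frac{\langle R_i,h\rangle^2}{1+|t_i|}\le C\beta G\|h\|^2\,.
\]
The second relation gives $\frac G2\|h\|\le\|R\|$, so $G\|h\|^2\le C\beta(1+T)$ by~\eqref{e:Rnorm}. Hence $T\le C\beta^2(1+T)$. If $\beta_0$ is small enough, we conclude that $T\le C\beta^2$ and $\|h\|^2\le C\beta/G\le C\beta^2$. Finally,
\[
\min_\pm\|\varphi\pm\psi_k\|^2=2(1-|c_k|)\le2(1-c_k^2)\le2\big(T+\|h\|^2\big)\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:approx}}

Set
\[
\delta=\min\Big\{\frac\fc{32},\frac1{4d}\Big\}\,,\qquad g=\frac{\delta a}{d_L}\,,\qquad\Pi=\{y\in Q_L:X_y\ge a-g\}\,.
\]
Note that $g\to\infty$ and $g\le a/4$. We apply Lemma~\ref{l:matrix} to $A=\frac a\sigma(\cH_L-\Lambda)$ and to the vectors $\psi_y$, $y\in\Pi$. We take $G=ag/2$ and let $\beta$ be a large constant multiple of $\eta$. Then $\beta\to0$. Also $\beta G\to\infty$, because $\eta G\ge\delta a\sqrt\eps/2\ge\delta\sqrt a/2$.

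\medskip\noindent\emph{Step 1: Orthogonality.}
By~\eqref{e:G2} and Lemma~\ref{l:cov}, the expected number of pairs of distinct sites of $\Pi$ at $\ell^\infty$-distance at most $r+2$ is at most
\[
Cr^de^{ag-\fc a^2/(16d_L)}\le Cr^de^{-\fc a/(32\eps)}\longrightarrow0\,.
\]
By~\eqref{e:G1}, the expected number of $y\in\Pi$ with $y+Q_{r+2}\not\subset Q_L$ is at most
\[
CrL^{-1}e^{ag}\le CrL^{-1}e^{a^2/(4d)}=L^{-1/2+o(1)}\,.
\]
So with high probability the boxes $y+Q_{r+2}$, $y\in\Pi$, are disjoint and contained in $Q_L$. On this event, \eqref{e:R} reads $A\psi_y=U_y\psi_y+R_y$ for $y\in\Pi$, and all these $\psi_y$ and $R_y$ are pairwise orthogonal.

\medskip\noindent\emph{Step 2: Residuals.}
Apply Lemma~\ref{l:res} with $K=\eps^{-1/2}$, which tends to infinity and is at most $a$. With high probability, $X_y\le a+1$ on $Q_L$ and~\eqref{e:res} holds. For $y\in\Pi$ we then have $|X_y-a|\le a$, so $(X_y-a)^2\le|U_y|$. Since $d_L=2\eps^2G/\delta$,
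\[
\|R_y\|^2\le C\eps^2G\,(K+a^2\tau^2)(1+|U_y|)=C\eta\,G\,(1+|U_y|)\,.
\]
This is condition~\ref{i:M1}.

\medskip\noindent\emph{Step 3: The gap.}
By~\eqref{e:close} and~\eqref{e:G1}, $\P(\xi(y)>X_y+4a\tau)\le2L^{-d}e^{-a^2}$. So with high probability $\xi(y)\le X_y+4a\tau$ for all $y\in Q_L$. Here $a\tau=d_L\tau g/\delta=o(g)$.

Let $h\in\ell^2(Q_L)$ be a unit vector orthogonal to every $\psi_y$, $y\in\Pi$. For such $y$ we have $h(y)=\langle h,\mathbf 1_{\{y\}}-\psi_y\rangle$. The functions $\mathbf 1_{\{y\}}-\psi_y$ have disjoint supports and squared norm $2(1-\bphi(0))\le C\eps^2$. Hence $\sum_{y\in\Pi}h(y)^2\le C\eps^2$. As $\Delta\le0$,
\[
\langle h,\cH_Lh\rangle\le\sum_y\xi(y)h(y)^2\le4a\tau+(a-g)+(g+1)\sum_{y\in\Pi}h(y)^2\le a-g+o(g)\,.
\]
Since $\Lambda\ge a-2d$ and $\sigma\to1$, we get $\langle h,Ah\rangle\le-ag/2$. This is condition~\ref{i:M2}.

\medskip\noindent\emph{Step 4: Conclusion.}
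Fix $p>0$. By Proposition~\ref{p:max}\ref{i:P1}, there is $M\ge1$ such that, for large $L$ and with probability at least $1-p$,
\[
|U_{z_k}|\le M\qquad\text{and}\qquad|U_{z_i}-U_{z_k}|\ge1/M\quad\text{for all }i\ne k\,.
\]
The set $\Pi=\{y\in Q_L:U_y\ge-ag\}$ is an initial segment of the list $z_1,z_2,\dots$, and on this event it contains $z_k$. So condition~\ref{i:M3} holds with $t_i=U_{z_i}$. With probability at least $1-p-o(1)$, Lemma~\ref{l:matrix} therefore gives
\[
\Big|\frac a\sigma(\lambda_k-\Lambda)-U_{z_k}\Big|+\min_\pm\|\varphi_k\pm\psi_{z_k}\|\le C_M\,\eta\,.
\]
Since $\bphi(0)\to1$ and $\eta\to0$, this forces $\varphi_k(z_k)^2>1/2$. Thus $x_k=z_k$. As $\varphi_k(x_k)>0$, the minimum equals $\|\varphi_k-\psi_{z_k}\|$. Since $p$ was arbitrary, the proof is complete.\qed

\subsection{Proof of the main results}

Assumption~\ref{a:2} says that $d_L^2\tau^2=o(\eps)$. So Theorem~\ref{t:approx} applies, and $\eta=o(\eps)$.

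\begin{proof}[Proof of Theorem~\ref{t:Eig}]
By Theorem~\ref{t:approx}, Lemma~\ref{l:Lambda} and the tightness of $U_{z_k}$, for each $k$ we have
\[
\Big(\frac{x_k}L,\;a\big(\lambda_k-a\sqrt{1+\tau^2}-\bar\lambda\big)\Big)-\Big(\frac{z_k}L,\;U_{z_k}\Big)\longrightarrow0\quad\text{in probability.}
\]
By Proposition~\ref{p:max}\ref{i:P1}, any fixed number of highest points therefore converge jointly in law to those of $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Loc}]
With high probability $\bphi(\cdot-x_k)=\psi_{z_k}$. Moreover, $\|\varphi_k-\psi_{z_k}\|/\eta$ is tight and $\eta/\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Rank}]
By Theorem~\ref{t:approx}, for each $k$ we have with high probability
\[
\ell_L(k)=\#\{y\in Q_L:V_y\ge V_{z_k}\}\,.
\]

Suppose that $a^2\tau^2\to b\in[0,\infty)$. Given a configuration of points in the plane, take the $k$ points with the largest first coordinates and record the ranks of their second coordinates. For the limit in Proposition~\ref{p:max}\ref{i:P2}, these ranks are $\ell_{\infty,b}(1),\dots,\ell_{\infty,b}(k)$, since the shift by $b/2$ does not affect the order. This limit almost surely has no ties in either coordinate, and the ranks are determined by its finitely many points in a compact set $\{u\vee u'\ge-M\}$ with $M$ large. The ranks are thus almost surely continuous at the limit. The continuous mapping theorem proves (a) and (b).

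Suppose now that $a\tau\to\infty$, and fix $j\ge1$ and $p>0$. By Proposition~\ref{p:max}\ref{i:P1}, there is $M$ such that, for large $L$ and with probability at least $1-p$, we have $U_{z_k}\ge-M$ and at least $j$ sites satisfy $V_y\ge-M$. By Proposition~\ref{p:max}\ref{i:P3}, outside an event of vanishing probability we then have $V_{z_k}<-M$, and so $\ell_L(k)>j$. This proves (c).
\end{proof}

\appendix
\section{Two-point Gaussian bounds}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:pair}]
If $N_1\wedge N_2\ge a-s$, then the standard Gaussian variable $(N_1+N_2)/\sqrt{2(1+\kappa)}$ is at least
\[
(a-s)\sqrt{\frac2{1+\kappa}}\ge(a-s)\Big(1+\frac{1-\kappa}4\Big)\ge a-s+\frac{a(1-\kappa)}8\,.
\]
So~\eqref{e:G2} follows from~\eqref{e:G1}.

If $\kappa\le1/2$, the inequality $2tt'\le t^2+t'^2$ bounds the density of $(N_1,N_2)$ at $(t,t')$ by $C\exp\big(-\frac{t^2+t'^2}{2(1+\kappa)}\big)$. Hence
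\[
\P(N_1\wedge N_2\ge a-s)\le C\,\P\Big(N\ge\frac{a-s}{\sqrt{1+\kappa}}\Big)^2\le C\,\P\Big(N\ge a-s-\frac{a\kappa}2\Big)^2\,,
\]
and~\eqref{e:G3} follows from~\eqref{e:G1} as well.
\end{proof}

\end{document}
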